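# Two-variable definability is decidable for Mazurkiewicz traces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study first-order logic with two variables over Mazurkiewicz traces, viewed as labelled partial orders. We show that it is decidable, for every dependence alphabet, whether a recognizable trace language is definable in this logic. This answers a question left open by Diekert, Horsch and Kufleitner in 2007. We first characterize the definable languages by an identity whose parameter is the depth at which concurrency is inspected. We then prove a delay theorem, which computes a sufficient depth from the syntactic morphism.

## 1 Introduction

Two-variable first-order logic $\mathrm{FO}^2[<]$ is among the best understood logics on words. It is equivalent to unary temporal logic [7], and by the theorem of Thérien and Wilke [15] it defines exactly the regular languages whose syntactic monoid lies in the variety **DA**. In particular, definability is decidable. This remains true after adding the successor relation [3, 13, 15] or predicates for the letters between two positions [9].

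This work concerns the concurrent setting of Mazurkiewicz traces [5]. Here full first-order logic corresponds to aperiodic monoids [6, 8], as it does on words. Kufleitner [11] extended several descriptions of **DA** to traces, and strict past and strict future temporal logics were characterized in [1]. The closest work to ours is that of Diekert, Horsch and Kufleitner [4]. They showed that two-variable logic still corresponds to **DA** when a trace is presented as a dependence graph. They also showed that the logic is strictly more expressive when the trace is presented as a partial order, and they left definability open in that case. To our knowledge it has remained open.

The difficulty is that a formula can move from an event to a concurrent one. Such moves may follow long paths, like a successor relation without a direction. They may also jump across an unbounded part of the trace, inside which there are further long paths.

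Our first result describes the logic through the bisimulation types of the concurrency graph. A language is definable if and only if its syntactic morphism satisfies an identity $(I_k)$ for some depth $k$. Each $(I_k)$ can be checked, but this alone gives only a semi-decision procedure.

Our main result is that a sufficient $k$ can be computed. It is a delay theorem in the sense of Straubing [14]. We turn a violation of the identity at one computable depth into a violation at every depth, by a cascade of local rewritings with one stage for each connected subalphabet. Each stage lengthens certain paths of the concurrency graph while treating bisimilar places alike.

Some ingredients have precedents. The factorization in Section 3 follows [15]. Padding with idempotents is used for locally testable languages in [12], and our greedy choice of places to pad is modelled on Krieger's marker lemma [10]. Relabellings that preserve the underlying poset are composed in cascade in [2]; ours are defined by types rather than by automata.

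Section 2 fixes notation, and Section 3 proves the characterization. Section 4 sets up the framework for the delay theorem, and Section 5 proves the pumping lemma on which it rests. Section 6 establishes the delay theorem and decidability. Section 7 concludes.

## 2 Preliminaries

### 2.1 Traces and Two-Variable Logic

Let $\Sigma$ be a finite alphabet with a reflexive and symmetric *dependence* relation. The trace monoid $\mathbb M(\Sigma)$ is the quotient of $\Sigma^*$ in which independent letters commute. A trace is a labelled poset. Its *events* are the positions of a representing word, and $x<y$ if an increasing sequence of positions leads from $x$ to $y$ with consecutive letters dependent. We call such a sequence a *dependence chain*.

The factors of a trace are its convex subsets, with the induced order. The *hull* of a set is the least convex set containing it. We write $\mathrm{alph}(t)$ for the set of letters of $t$, and call $t$ *$\Gamma$-full* if $\mathrm{alph}(t)=\Gamma$. A non-empty $\Gamma\subseteq\Sigma$ is *connected* if the dependence graph on $\Gamma$ is connected. We let $\partial\Gamma$ be the set of letters outside $\Gamma$ that depend on some letter of $\Gamma$.

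A language is *recognizable* if its syntactic monoid is finite. Every trace language definable in monadic second-order logic is effectively recognizable, and conversely [16, 6]. The idempotent power of an element $s$ of a finite monoid is $s^\omega$. By Ramsey's theorem, every long enough product in a finite monoid contains three consecutive non-empty blocks with the same idempotent value. The required length is computable from the size of the monoid.

The logic $\mathrm{FO}^2[<]$ has two variables, equality, the order $<$ and a unary predicate for each letter. We write $t\equiv_k t'$ if $t$ and $t'$ satisfy the same sentences of quantifier depth $k$. Equivalently, Duplicator wins the $k$-round game with two pebbles.

### 2.2 The Concurrency Graph

The *concurrency graph* $G(t)$ has the events of $t$ as vertices, and joins two distinct events when they are incomparable. Neighbours, paths and distances refer to this graph unless a subgraph is named.

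**Lemma 1.** *Let $t$ be a trace and let $\Gamma$ be connected.*

- (a) *If $C$ is a connected set of events and $z\notin C$ has no neighbour in $C$, then $z$ is below all of $C$ or above all of $C$. Hence a path from below $z$ to above $z$ contains $z$ or a neighbour of $z$. Also, of two disjoint connected sets with no edge between them, one is entirely below the other.*
- (b) *If $t=p\,v_1\cdots v_{|\Gamma|}\,q$ and each $v_i$ is $\Gamma$-full, then every event of $p$ with letter in $\Gamma\cup\partial\Gamma$ is below every such event of $q$.*
- (c) *Let $C$ be a connected set of events with letters in $\Gamma$, none of which has a neighbour with letter in $\partial\Gamma$. Then the hull of $C$ has only letters in $\Gamma$. Each event with letter outside $\Gamma$ is below all of this hull, above all of it, or concurrent to all of it.*

*Proof.* For (a), two neighbours cannot lie on opposite sides of $z$. For (b), follow a path of at most $|\Gamma|$ letters in the dependence graph of $\Gamma$, picking one letter in each of $v_1,v_2,\dots$.

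For (c), suppose that $y$ has its letter outside $\Gamma$ and that $y<z$ for some $z\in C$. The last event outside $\Gamma$ on a dependence chain from $y$ to $z$ has its letter in $\partial\Gamma$. By (a) it is below all of $C$, so $y$ is below the whole hull. The case $y>z$ is symmetric. ∎

### 2.3 Types

In a vertex-labelled graph, the *$0$-type* of a vertex is its label. Its *$(k+1)$-type* is its label together with the set of $k$-types of its neighbours. Two vertices are *$k$-bisimilar* if they have the same $k$-type, and *bisimilar* if this holds for all $k$.

A partition is *stable* if vertices in the same block have the same label and see the same set of blocks. Such vertices are bisimilar. In a graph with at most $B$ bisimilarity classes, $B$-bisimilar vertices are bisimilar. There are finitely many $k$-types, and in $G(t)$ each is defined by an $\mathrm{FO}^2[<]$ formula of depth $k$.

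The *interface* of an event $x$ in a trace $v$ consists of its letter and the alphabets of $\{y\mid y\le x\}$ and $\{y\mid y\ge x\}$. We write $v\simeq_k v'$ if $G(v)$ and $G(v')$, labelled by interfaces, have the same set of $k$-types.

**Lemma 2.** *In $pvq$, the order relations between an event of $v$ and the events of $p$ and $q$ depend only on its interface in $v$. If $v\simeq_0v'$, the order among the events of $p$ and $q$ is the same in $pvq$ and in $pv'q$. The relation $\simeq_k$ is a congruence of finite index. The set of $k$-types taken by the events of $v$ in $pvq$ depends only on the $\simeq_k$-classes of $p$, $v$ and $q$.*

*Proof.* An event $y$ of $p$ is below $x\in v$ exactly when a letter at or above $y$ in $p$ depends on a letter at or below $x$ in $v$. The case of $q$ is symmetric. A dependence chain from $p$ to $q$ either avoids $v$ or passes through an event of $v$. This proves the first two statements.

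Now let $v\simeq_kv'$, and label $pvq$ and $pv'q$ by their own interfaces. By induction on $j\le k$, every event of $p$ or $q$ has the same $j$-type in both traces. So do events of $v$ and $v'$ that have the same interface-labelled $j$-type in $v$ and $v'$. The remaining statements follow. ∎

## 3 An Algebraic Characterization

Let $e$ and $f$ be $\Gamma$-full, with $\Gamma$ connected, and let $\mathrm{alph}(m)\subseteq\Gamma$. We write $\mathrm{Tp}_k(e,m,f)$ for the set of $k$-types in the bi-infinite trace $\cdots eemff\cdots$, and put $\mathrm{Tp}_k(e)=\mathrm{Tp}_k(e,1,e)$. By Lemma 1(b), a ball of radius $k$ meets a bounded number of copies of $e$ and $f$.

**Definition 3.** Such a triple $(e,m,f)$ is *$k$-homogeneous* if $\mathrm{Tp}_k(e,m,f)\subseteq\mathrm{Tp}_k(e)\cap\mathrm{Tp}_k(f)$. A morphism $\varphi$ from $\mathbb M(\Sigma)$ to a finite monoid *satisfies $(I_k)$* if
$$\varphi(e)^\omega\varphi(m_1)\varphi(f)^\omega=\varphi(e)^\omega\varphi(m_2)\varphi(f)^\omega$$
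whenever $(e,m_1,f)$ and $(e,m_2,f)$ are $k$-homogeneous.

By Lemma 2, homogeneity depends only on the $\simeq_k$-classes of $e$, $m$ and $f$. So $(I_k)$ can be checked on one representative of each element of the finite image of $t\mapsto(\varphi(t),[t]_{\simeq_k})$.

**Example 4.** Let $\Sigma=\{a,b,c\}$, with only $a$ and $b$ independent. The property "every $a$-event is concurrent to a $b$-event" is definable. It holds for $(abc)^{2n}$ and fails for $(abc)^nac(abc)^n$, so $(I_0)$ fails. Accordingly, $(abc,ac,abc)$ is not $1$-homogeneous.

Now let $\Sigma=\mathbb Z/5$, with only consecutive letters independent. The concurrency graph of $(01234)^n$ is a path, along which a $k$-type sees $k$ steps.

**Theorem 5.** *A recognizable trace language is definable in $\mathrm{FO}^2[<]$ if and only if its syntactic morphism $\varphi$ satisfies $(I_k)$ for some $k$.*

*Proof.* ($\Rightarrow$) Let the language be defined at depth $k$, and let $(e,m_1,f)$ and $(e,m_2,f)$ be $k$-homogeneous over $\Gamma$. Put $g=|\Gamma|+2$ and take $n\ge(2k+2)g$. It suffices to show $pe^nm_1f^nq\equiv_kpe^nm_2f^nq$ for all $p,q$.

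Give the copies of $e$ the indices $-n,\dots,-1$, give $m_i$ the index $0$, and give the copies of $f$ the indices $1,\dots,n$. The factors $p$ and $q$ get indices $-\infty$ and $+\infty$. The *height* of an event is the absolute value of its index. By Lemma 1(b), events whose finite indices differ by at least $g$ are ordered. Moreover, each event of $p$ or $q$ is related in the same way to all events of height at most $n-g$, in both traces. So the order among events of height at least $g$ is the same in both traces.

Types below are computed in the two bi-infinite traces. By homogeneity, a copy of $e$ or $f$ of height at least $jg$ contains all their $(j-1)$-types. With $j$ rounds left, Duplicator keeps each pebbled pair $(x,x')$ in one of two forms:

1. $x=x'$, of height at least $(j+1)g$;
2. $x$ and $x'$ have the same $j$-type and height at most $(2k-j)g$.

Suppose that the pair $(x,x')$ stays on the board and Spoiler plays $y\neq x$ in the trace of $x$.

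In form 1, and in the first round, Duplicator answers $y$ if its height is at least $jg$. Otherwise she answers with an event of the same $(j-1)$-type and index $-jg$.

In form 2, put $l=(2k-j+1)g$. If $y$ has height at least $l$, she answers $y$. Otherwise she picks an event with the $(j-1)$-type of $y$. She takes a neighbour of $x'$ if $y$ is a neighbour of $x$, an event of index $-l$ if $y<x$, and an event of index $l$ if $y>x$. Each answer respects the order and restores the invariant.

($\Leftarrow$) Assume $(I_k)$, and colour the events of every trace by their $k$-types. We prove by induction on $s$ that there is $n_s$ with the following property. If $u$ and $u'$ are factors of coloured traces, $u$ has at most $s$ colours, and $u\equiv_{n_s}u'$ as coloured traces, then $\varphi(u)=\varphi(u')$. Since colours are definable, $\varphi$ is then constant on the classes of some $\equiv_n$, as required.

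The case $s=0$ is trivial. Let $u$ have exactly $s$ colours, and put $\Gamma=\mathrm{alph}(u)$. By relativizing quantifiers, factors defined by a formula of depth $c$ inherit the equivalence with a loss of $c$ in depth. If $\Gamma$ is not connected, we split $u$ and $u'$ along its components and apply induction.

Suppose that $\Gamma$ is connected. If a colour occurs in $v$, write $v=v_1xv_2$, where $x$ is its first occurrence and $v_1$ is the set of events strictly below $x$. The three parts are definable at depth $2$, and $v_1$ misses that colour. A *round* does this for each of the $s$ colours in turn, always continuing in $v_2$. Perform $R$ rounds from the left and $R$ mirror rounds from the right, in both $u$ and $u'$. Here $R$ is large in terms of $\varphi$ and $k$.

If the remainder ever misses a colour, we conclude by induction. Otherwise, for $n_s$ large enough, we obtain
$$u=p_1\cdots p_R\,m\,q_R\cdots q_1,\qquad u'=p'_1\cdots p'_R\,m'\,q'_R\cdots q'_1.$$
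Each $p_i$ and $q_i$ contains all $s$ colours. By induction $\varphi(p_i)=\varphi(p_i')$ and $\varphi(q_i)=\varphi(q'_i)$. Also $m\equiv_{k+2}m'$, so $m\simeq_km'$. It remains to show that replacing $m$ by $m'$ in $u$ preserves $\varphi$.

Discard the outermost $(k+1)|\Gamma|$ rounds on each side. For any other event of $u$, Lemma 1(b) shows that its $k$-type in $G(u)$ is its $k$-type in the subgraph of the ambient trace induced by $\Gamma$. This type is therefore a function of its colour.

Among the remaining $p_i$, choose consecutive blocks $e_1,e,e_2$ with the same idempotent image under $(\varphi,[\cdot]_{\simeq_k})$. Choose $f_2,f,f_1$ likewise among the $q_i$. Write $u=p\,e_1e\,m_1ff_1\,q$, and obtain $m_2\simeq_km_1$ from $m_1$ by replacing $m$ with $m'$.

By Lemma 2, the $k$-types in $G(u)$ of the factors $e$, $f$ and $em_1f$ form the sets $\mathrm{Tp}_k(e)$, $\mathrm{Tp}_k(f)$ and $\mathrm{Tp}_k(e,m_1,f)=\mathrm{Tp}_k(e,m_2,f)$. These sets coincide, because $e$ and $f$ contain every colour. So $(I_k)$ gives $\varphi(em_1f)=\varphi(em_2f)$. ∎

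## 4 Towards a Delay Theorem

Our aim is to turn a violation of $(I_K)$ into a violation of $(I_N)$ for arbitrary $N$. A violation involves a single connected subalphabet. We therefore assume, until Theorem 13, that $\Sigma$ is connected.

### 4.1 Witnesses and Local Maps

We shall need to hide events. A *marked alphabet* is a finite set $A$ in which every letter has a *base* in $\Sigma$ and a *promise* contained in $\Sigma$, and is either *visible* or *hidden*. Dependence and $\mathrm{alph}$ refer to bases. A trace is *honest* if the promise of each event is the set of bases of its neighbours.

Let $V(t)$ be the subgraph of $G(t)$ induced by the visible events, labelled by $A$. From now on, types and homogeneity refer to $V(t)$ unless another graph is named. The relations $\simeq_k$ still refer to all of $G(t)$.

**Definition 6.** A *$K$-witness* for languages $(L_1,L_2)$ is a tuple $(p,e,m_1,m_2,f,p')$ in which $e$ and $f$ are $\Sigma$-full and, for $i=1,2$, the triple $(e,m_i,f)$ is $K$-homogeneous and $pe^nm_if^np'\in L_i$ for all $n\geq 0$.

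A map $T$ on a set of traces is *local*, with radius $\rho$, if $T(t)$ arises from $t$ as follows.

- Some factors of diameter at most $\rho$ in $G(t)$, each entirely below the next, are replaced by traces with the same set of bases.
- The other events are relabelled without changing their bases.
- What happens to an event depends only on the labelled poset induced on its ball of radius $\rho$. This covers its new letter, or the factor containing it and the replacement of that factor.

A relabelled event *lies over* itself. An event of a replacement lies over all events of the replaced factor.

We say that $T$ *lifts $K$ to $N$* if every visible event $z$ of $T(t)$ has an *anchor*. This is a visible event $x$ of $t$, within distance $\rho$ of an event under $z$, with the following property. For each $x'\in t$ that is $K$-bisimilar to $x$, some event $N$-bisimilar to $z$ lies over an event within distance $\rho$ of $x'$.

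**Lemma 7.** *Let $T$ be local on $L_1\cup L_2$ and lift $K$ to $N$. If $(L_1,L_2)$ has a $K$-witness, then $(T(L_1),T(L_2))$ has an $N$-witness.*

*Proof.* Consider $t=pe^nm_if^np'$. Balls of radius $\rho$ meet boundedly many copies of $e$ and $f$. Take a prefix that ends between two copies, and enlarge it by the down-closures of the replaced factors that it meets. The enlarged prefix splits no replaced factor, since these factors form a chain. The enlargement depends only on boundedly many adjacent copies.

Cutting at these prefixes and using locality, we get
$$T(t)=\bar p\,\bar e^{\,n-c}\,\bar m_i\,\bar f^{\,n-c}\,\bar p'$$
for some constant $c$ and all $n\geq c$. The traces $\bar p,\bar e,\bar f,\bar p'$ do not depend on $n$ or $i$, the trace $\bar m_i$ does not depend on $n$, and $\bar e,\bar f$ are $\Sigma$-full.

For large $n$, a type in $\mathrm{Tp}_N(\bar e,\bar m_i,\bar f)$ is taken by an event far from both ends of $T(t)$. Its anchor has a type in $\mathrm{Tp}_K(e,m_i,f)$. By homogeneity, that type also occurs in the middle of $e^n$ and in the middle of $f^n$. So the given $N$-type belongs to $\mathrm{Tp}_N(\bar e)$ and to $\mathrm{Tp}_N(\bar f)$. ∎

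### 4.2 Short Traces

Let $\Gamma$ be connected. A trace is *$(\Gamma,d)$-short* if it has no factor $v_0v_1\cdots v_{d+1}$ with bases in $\Gamma$, where $v_1,\dots,v_d$ are $\Gamma$-full, that contains a path of visible events from $v_0$ to $v_{d+1}$. This property is monadic second-order definable. It is preserved by increasing $d$ and by hiding events.

A trace with bases in $\Gamma$ factors as $v_1a_1\cdots v_ka_kv_{k+1}$, where each $v_i$ misses a base of $\Gamma$, each $a_i$ is a letter, and each $v_ia_i$ is $\Gamma$-full. We call the $v_ia_i$ and $v_{k+1}$ its *arches*. By Lemma 1(b), neighbours lie at most $|\Gamma|$ arches apart.

Let $\mathrm{rk}(v)$ be the number of bisimilarity classes of $V(v)$ when events are labelled by their interfaces in $v$. By Lemma 2, these classes form a stable partition of any trace having $v$ as a factor, once the other events are added as singletons. This holds with letters or with interfaces as labels. Hence $v$ meets at most $\mathrm{rk}(v)$ classes of such a trace, and $\mathrm{rk}(vv')\le\mathrm{rk}(v)+\mathrm{rk}(v')$.

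**Lemma 8.** *Let $\Lambda\subseteq\Sigma$, and let $t$ be $(\Gamma,d)$-short for all connected $\Gamma\subseteq\Lambda$. For factors $v$ of $t$ with bases in $\Lambda$, the number $\mathrm{rk}(v)$ has a bound computable from $A$ and $d$.*

*Proof.* We use induction on $\Lambda$. The empty case is trivial, and the disconnected case follows from subadditivity.

If $\Lambda$ is connected, each component of $V(v)$ lies within $d+1$ consecutive arches. By induction, it meets a bounded number of classes. It is therefore bisimilar to a graph of bounded size. There are only boundedly many such graphs. ∎

Fix a connected $\Gamma$ and a bound $d$. A trace is *admissible* if it is honest and $(\Gamma',d)$-short for all connected $\Gamma'\subsetneq\Gamma$. Let $H$ be the subgraph of $V(t)$ induced by the events with base in $\Gamma$. A visible letter is *inner* if its base is in $\Gamma$ and its promise avoids $\partial\Gamma$. An event is inner if its letter is. In an honest trace, Lemma 1(c) applies to every connected set of inner events.

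**Corollary 9.** *One can compute $b(r)$ such that, in an admissible trace, an $H$-ball of radius $r$ consisting of inner events meets at most $b(r)$ bisimilarity classes of $V(t)$.*

*Proof.* The hull of the ball has bases in $\Gamma$. The ball lies within $2r|\Gamma|+1$ consecutive arches of this hull. Apply Lemma 8 to the proper subsets of $\Gamma$. ∎

## 5 Corridors and Pumping

Throughout this section $\Gamma$ is fixed and traces are admissible.

### 5.1 Corridors

Let $X\subseteq H$ contain every event of $H$ that is not inner, and let $\delta$ denote the $H$-distance to $X$. Let $n\ge9$, and let $x_0,\dots,x_{3n}$ be an $H$-path with $\delta(x_i)=i$. Let $J$ be the set of events strictly between $x_1$ and $x_{3n}$ in the order. The sets
$$W_i=\{z\in J\cap H\mid\delta(z)=i\}\qquad(n\le i\le2n)$$
are the *layers* of an *$X$-corridor* $W=\bigcup_iW_i$ of length $n$. The events of $W_n\cup W_{2n}$ are its *ports*.

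**Lemma 10.** *Corridors have the following properties.*

- (a) *Each event of $W_i$ is equal or adjacent to one of $x_{i-1},x_i,x_{i+1}$. Hence $W_i$ meets at most $b(2)$ classes, and $W$ has $H$-diameter at most $n+4$. Only ports have $H$-neighbours outside $W$.*
- (b) *Distinct $X$-corridors are at $H$-distance greater than $n+4$. Of any two corridors at such a distance, one is entirely below the other.*
- (c) *The hull of $W$ has bases in $\Gamma$ and diameter at most $3n+2$ in $G(t)$. Each event with base outside $\Gamma$ is related in the same way to all of it. It factors as $\ell_n\cdots\ell_{2n}$ or as $\ell_{2n}\cdots\ell_n$, where the visible events of $\ell_i$ are exactly $W_i$.*

*Proof.* By symmetry, assume $x_1<x_{3n}$. By Lemma 1(a), every event of $J$ is equal or adjacent to some $x_j$ with $j\ge1$. Call the set of events of $H$ with $3\le\delta\le3n-2$ the *band*. No event of the band is adjacent to $x_1$ or $x_{3n}$. So a connected subset of the band that meets $J$ lies in $J$. This applies in particular to $x_3,\dots,x_{3n-2}$. Part (a) follows, using Corollary 9.

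If two $X$-corridors are joined inside the band, each is contained in the other. Any other path between them has length at least $2(n-2)>n+4$. The second statement of (b) follows from Lemma 1(a), applied to the connected set $W\cup\{x_{n-1},\dots,x_{2n+1}\}$ and its counterpart.

The hull of $W$ lies in $J$, so the first two statements of (c) follow from Lemma 1(c). For the last one, we claim:

> If $z<z'$ lie in $J\cap H$, with $\delta(z)\ge n$ and $\delta(z')\le2n$, then $\delta(z)\le\delta(z')$.

Follow a shortest path from $z'$ towards $X$, and stop at the first event $y$ with $\delta(y)\le3$. Then $y\in J$, so $y$ is equal or adjacent to one of $x_1,\dots,x_4$. The set $\{x_1,\dots,x_4,y\}$ is connected and has no neighbour of $z$, so $y<z$. The path from $y$ to $z'$ therefore contains $z$ or a neighbour of $z$, and this event is not $z'$. The claim follows.

By the claim, the visible events of the hull are exactly $W$. Take for $\ell_i$ the part of the hull that is in the down-closure of $W_i$ but not in that of an earlier layer. ∎

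A *corridor system* of length $n$ and depth $r$ assigns to each admissible trace a set of corridors of length $n$, at pairwise $H$-distance greater than $n+4$. We require that the $r$-type of an event determines whether it lies in one of these corridors, and in which layer.

Let $\mathrm{cont}_j(W)$ be the set of $j$-types of the events of a corridor $W$ of the system. For $j\ge r$, it is determined by the $(j+n+4)$-type of any event of $W$.

### 5.2 The Pumping Lemma

We now lengthen all corridors of a system at once. Bisimilar corridors need not be isomorphic, and their images under a morphism may differ. The construction must nevertheless treat them alike at every depth. This is possible because the partition of the ports by types can be refined only boundedly often.

**Lemma 11.** *Given $A$, $\Gamma$, $d$ and a morphism $\varphi$ from $\mathbb M(A)$ to a finite monoid, one can compute $n\geq 9$ with the following property. Given $N$ and a corridor system of length $n$ and depth $r$, one can compute $K$ such that, for every $R\ge3$, some local map $T$ on admissible traces lifts $K$ to $N$ and satisfies $\varphi(T(t))=\varphi(t)$.*

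*In the hull of each corridor $W$ of the system, $T$ replaces a product $s$ of consecutive factors $\ell_i$ by a trace $s^*\simeq_0s$. The first two and last two $\ell_i$ are not touched, and nothing else changes. The visible events of the new hull form a set $W^*$ such that:*

- (P1) *$W^*$ has between $5R$ and $R(n+1)$ non-empty layers. Its edges join equal or consecutive layers, and each event outside the first layer has a neighbour in the preceding one. Only the first and last layers have $H$-neighbours outside $W^*$.*
- (P2) *Some event of $W^*$ is $R$-bisimilar in $H$ to a vertex of a graph with at most $b(2)(n+1)$ vertices, all carrying inner letters.*

*Proof.* Put $b=b(2)$. The number $n$ is fixed below. In terms of it, put $c=(n+1)b+1$ and $c'=c+n+5$. Depths $j$ range over $[r,r+Nc']$.

**Colours.** Partition the ports of $W$ by their $j$-types. There are at most $2b$ blocks. So the partition appears at $j_0=r$ and changes only at some depths $j_1<\dots<j_l$, with $l<2b$.

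For $i\le l$, number the blocks at depth $j_i$ according to a fixed order on types. Label the graph induced on $W$ by letters, layers and these port numbers. Bisimilarity in $V(t)$ is a stable partition of this graph, so the graph has at most $b$ classes in each layer. Number the classes within each layer according to a fixed order on their $(c-1)$-types. Let $\nu_i(z)\le b$ be the number of the class of $z$. For $l<i\le2b$, put $\nu_i=\nu_l$.

The *colour of grade $i$* of $z\in W$ records:

- its letter and its layer modulo $5$;
- for each $i'\le i$, the number $\nu_{i'}(z)$;
- for each $i'\le i$, the set of pairs (layer modulo $5$, value of $\nu_{i'}$) of its neighbours in $W$.

Within a layer, $\nu_i$ determines this colour. The set of possible colours is finite and does not depend on $n$, $r$ or $N$.

A *slice* of grade $i$ is the set of grade-$i$ colours of a layer. Let $\Theta_i$ be the set of slices of grade $i$ that occur in corridors of the system. Let $\Theta_{2b+1}$ be the set of factors $\ell_{i}$ that occur, with their visible events coloured in grade $2b$. There are projections $\Theta_{i+1}\to\Theta_i$. Reading the layers of $W$ in order gives a word of each grade $0,\dots,2b+1$.

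Let $i(j)$ be the largest $i\le l$ with $j_i\le j$. By construction, $\mathrm{cont}_{j+c}(W)$ determines the following data:

1. the number $i(j)$ and the word of grade $i(j)$;
2. the colour of grade $i(j)$ of an event of $W$, as a function of its $(j+c)$-type;
3. the $j$-type of a port, as a function of its layer and its colour of grade $i(j)$.

The last item holds because the partitions of the ports at depths $j$ and $j_{i(j)}$ coincide.

**The replacement.** For a coloured trace $v$, let $\Psi(v)$ consist of $\varphi$ of the uncoloured trace and the $\simeq_1$-class of the coloured one. This is a morphism into a finite monoid $M$. Define a morphism from $\Theta_{2b+1}^*$ to $M_{2b+1}=M\times M^{\mathrm{op}}$ by
$$F_{2b+1}(\ell_1,\dots,\ell_k)=(\Psi(\ell_1\cdots\ell_k),\Psi(\ell_k\cdots\ell_1)).$$
For $i=2b,\dots,0$, let $M_i$ be the power monoid of $M_{i+1}$, and put
$$F_i(w)=\{F_{i+1}(\hat w)\mid\hat w\in\Theta_{i+1}^*\text{ projects to }w\}.$$
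Each $F_i\colon\Theta_i^*\to M_i$ is a morphism. The monoid $M_0$ does not depend on $n$, $r$ or $N$. Choose $n\ge9$ so that every word of length $n-3$ has a non-empty factor of length divisible by $5$ with idempotent image, under any morphism into $M_0$.

In the grade-$0$ word of $W$, take the first such factor $\sigma_0$ that avoids the first two and last two letters. Let $\sigma_i$ be the factor at the same positions in the word of grade $i$. Put $\sigma_0^*=\sigma_0^R$, so that $F_0(\sigma_0^*)=F_0(\sigma_0)$.

If $F_i(\sigma_i^*)=F_i(\sigma_i)$, then some $\sigma_{i+1}^*$ projects to $\sigma_i^*$ and satisfies $F_{i+1}(\sigma_{i+1}^*)=F_{i+1}(\sigma_{i+1})$. Choose it as a function of $\sigma_i^*$ and $\sigma_{i+1}$. In this way, *the new word of grade $i$ depends only on the old word of grade $i$.*

Let $s$ and $s^*$ be the products of $\sigma_{2b+1}$ and $\sigma_{2b+1}^*$, taken in the direction of the corridor. Then $\Psi(s^*)=\Psi(s)$. The map $T$ makes this replacement in every corridor and erases the colours. It preserves $\varphi$, and it is local by Lemma 10.

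**The new graph.** By Lemma 2, the order among untouched events is unchanged. Each new event is related to the events outside $s^*$ as some event of $s$ with the same colour was. So all events of $W^*$ have the same neighbours with base outside $\Gamma$ as $W$ had. Other edges of $V(T(t))$ leaving $W^*$ start at ports and are as before.

The old and new coloured hulls are $\simeq_1$-equivalent. Hence each colour in $W^*$ lists exactly the pairs carried by the actual neighbours in $W^*$. The residues modulo $5$ still increase by one from layer to layer. So there is no edge between layers at distance $2$ or $3$, and such layers are completely ordered. By transitivity, so are all layers at distance at least $2$. This proves (P1).

For (P2), map each event of the block $\sigma_0^R$ to its position in $\sigma_0$ and its number $\nu_0$. Outside the two extreme layers of the block, the image determines the letter and the images of the $H$-neighbours. This defines a graph on the images. Its adjacency is symmetric, as one sees in the second copy of $\sigma_0$. An event of the middle layer is $R$-bisimilar to its image.

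**Lifting.** For a visible event $z$ of $T(t)$ outside all the sets $W^*$, let $\kappa_j(z)$ be its $j$-type in $t$. For $z\in W^*$, let $\kappa_j(z)$ consist of $\mathrm{cont}_{j+c}(W)$, the layer of $z$ in $W^*$, and its colour of grade $i(j)$. By item 1 and the choice of the replacement, $\mathrm{cont}_{j+c}(W)$ determines the set of values of $\kappa_j$ on $W^*$.

We claim that $\kappa_{j+c'}(z)$ determines the set of values $\kappa_j(y)$ over the visible neighbours $y$ of $z$.

First let $z$ lie outside all $W^*$. We know the old $(j+c+n+4)$-types of its old neighbours. For a neighbour outside the corridors, this gives $\kappa_j$. For a neighbour in $W$, it gives $\mathrm{cont}_{j+c}(W)$. If $z\in H$, that neighbour is a port, and item 2 gives its value of $\kappa_j$. If $z\notin H$, then $z$ is adjacent to all of $W^*$, and we know all values of $\kappa_j$ there.

Now let $z\in W^*$. Its neighbours in $W^*$ are described by its colour and the new word. Its neighbours outside $H$ are common to all of $W$, so their old $j$-types are determined by $\mathrm{cont}_{j+1}(W)$. It has further neighbours only if it is a port. In that case item 3 gives its old $(j+c')$-type, and hence the old $j$-types of these neighbours. This proves the claim.

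By induction, $\kappa_{r+kc'}(z)$ determines the $k$-type of $z$ in $T(t)$ for $k\le N$. Take $K=r+Nc'+c+n+4$. An event outside all $W^*$ is its own anchor. Any event of $W$ is an anchor for every event of $W^*$. ∎

## 6 The Delay Theorem and Decidability

List the connected subsets of $\Sigma$ as $\Gamma_1,\dots,\Gamma_l$, in order of non-decreasing size.

**Proposition 12.** *Let $0\le k\le l$. Let $L_1,L_2$ be recognizable languages over a marked alphabet $A$, whose traces are honest and $(\Gamma_j,d)$-short for all $j\le k$. One can compute $K$ such that, if $(L_1,L_2)$ has a $K$-witness, then it has an $N$-witness for every $N$.*

*Proof.* We use downward induction on $k$. If $k=l$, Lemma 8 bounds the number of classes of $V(t)$ by some $K$. The identity map then lifts $K$ to every $N$, and Lemma 7 applies.

Let $k<l$ and $\Gamma=\Gamma_{k+1}$. All traces of $L_1\cup L_2$ are admissible. We first pump so that long paths in $H$ become regular in places. We then hide enough of those places to make the traces short for $\Gamma$, and apply induction. Finally we pump again, so that the hidden events can safely be restored.

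**Regular events.** Let $n$ be given by Lemma 11 for a morphism recognizing $L_1$ and $L_2$. Put $B=\max\{b(3n),\,b(2)(n+1)\}$. Take the disjoint union of all graphs with at most $B$ vertices labelled by inner letters. Let $Q$ be its quotient by bisimilarity, and put $\tau=|Q|$. Fix a *chosen* vertex in each component of $Q$.

An event of $H$ is *$j$-regular* if it is $j$-bisimilar in $H$ to a vertex of $Q$. Its $H$-neighbours are then $(j-1)$-regular. Let $X$ be the set of events of $H$ that are not $(\tau+1)$-regular, and let $\delta$ be the $H$-distance to $X$. A $(\tau+1+j)$-regular event has $\delta>j$.

For $x\in H\setminus X$, let $q(x)$ be the unique vertex of $Q$ that is $\tau$-bisimilar to $x$. Then:

> $(\Pi)$ If $x\in H\setminus X$ has no neighbour in $X$, then $q$ maps the $H$-neighbours of $x$ onto the neighbours of $q(x)$.

**Hiding.** Form $A'$ by adding to $A$ a visible letter $q$ for each vertex $q$ of $Q$, and a hidden letter $\bar q$ for each vertex that is not chosen. Both take their base and promise from the label of $q$. The *forgetting map* $\pi$ sends them to that label and fixes $A$.

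For a trace $t'$ over $A'$, let $H$ and $H'$ be the graphs of $\pi(t')$ and $t'$ respectively. Let $X$ be the set of events of $H$ whose letter in $t'$ belongs to $A$, and read $q(x)$ from the letter of any other event of $H$. With these conventions, $(\Pi)$ is a first-order property of $t'$.

Let $n'$ be given by Lemma 11 for $A'$, $\Gamma$, $d$ and a morphism recognizing $(\Pi)$, $\pi^{-1}(L_1)$ and $\pi^{-1}(L_2)$. Define a map $\eta$ from traces over $A$ to traces over $A'$ as follows. It relabels each $x\in H\setminus X$ by $\overline{q(x)}$ if $\delta(x)>3n'+1$ and $q(x)$ is not chosen, and by $q(x)$ otherwise. Events with a letter $\bar q$ are called *newly hidden*.

The new letter of a visible event is determined by its $r'$-type, for a computable $r'$. So $\eta$ is local and lifts $j+r'$ to $j$, for every $j$.

**Making regular events dense.** Put $\theta=\tau+3n'+4$. For each $B$-type $\alpha$, let $X_\alpha$ consist of the events of $H$ that have type $\alpha$ in $H$ or are not inner. Go through the types in a fixed order. Select every $X_\alpha$-corridor of length $n$ whose $H$-distance to all corridors selected for earlier types exceeds $n+4$.

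This is a corridor system of computable depth. Indeed, an event lies in an $X_\alpha$-corridor exactly when its distance to $X_\alpha$ is in $[n,2n]$ and it is equal or adjacent in $H$ to the start of a path along which this distance rises, one step at a time, to $3n$. Its corridor consists of the events of this kind within $H$-distance $n+4$. So each step of the selection is determined by types of bounded depth.

Put $\rho=\theta+3n$. Suppose that $x\in H$ has no non-inner event and no event of a selected corridor within $H$-distance $\rho+2n+8$. We claim that $x$ is $\theta$-regular.

Let $Y$ be the $H$-ball of radius $\rho$ around $x$, and let $\alpha$ be a $B$-type of $H$ occurring in $Y$. If $x$ were at distance at least $3n$ from $X_\alpha$, a shortest path from $X_\alpha$ to $x$ would define an $X_\alpha$-corridor meeting $Y$. A selected corridor would then be too close to $x$. So $\alpha$ occurs at distance less than $3n$ from $x$.

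By Corollary 9, at most $B$ such types occur in $Y$. Hence, for some $j<B$, the $j$-types and $(j+1)$-types of $H$ induce the same partition of $Y$. Form the graph whose vertices are these $j$-types, joining $\beta$ to $\beta'$ if the events of $Y$ of type $\beta$ have an $H$-neighbour of type $\beta'$. Every such type has a representative whose $H$-neighbours all lie in $Y$, so this is a well-defined undirected graph. It has at most $B$ vertices, and $x$ is $\rho$-bisimilar to its image. This proves the claim.

Let $T_1$ be a map given by Lemma 11 for this system, with $R=\theta$ and any target depth. It maps each $L_i$ into itself. It leaves unchanged the $H$-ball of radius $\theta$ around each event covered by the claim. By (P2), it puts a $\theta$-regular event in each $W^*$. By (P1) and Lemma 10(a), each $W^*$ has $H$-diameter at most $2\theta(n+1)+4$.

Consequently, in $T_1(t)$, every event of $H$ is within $H$-distance $\rho_1$ of a non-inner or $\theta$-regular event. The number $\rho_1$ is computable and does not depend on the target depth.

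Put $d'=2(\rho_1+3)|\Gamma|$. We show that $\eta(T_1(t))$ is $(\Gamma,d')$-short. Otherwise, take an offending factor $v_0\cdots v_{d'+1}$ and path. Pick an event of the path within $|\Gamma|$ blocks of the middle. By Lemma 1(b) and honesty, its $H$-ball of radius $\rho_1$ consists of inner events, all above $v_0$ and below $v_{d'+1}$.

This ball therefore contains a $\theta$-regular event. By Lemma 1(a), that event is on the path or adjacent to it. So two consecutive events of the path are $(\theta-2)$-regular, and hence have $\delta>3n'+1$. Both are still visible, so both carry chosen vertices. By $(\Pi)$ these vertices lie in the same component and are therefore equal. But two events with the same base cannot be concurrent, a contradiction.

**The induction.** Let $L_i'$ be the set of $(\Gamma,d')$-short traces in $\eta(L_i)$. These languages are monadic second-order definable, hence effectively recognizable. They satisfy the hypothesis for $k+1$, with bound $\max(d,d')$. Let $K'$ be given by induction. Choose $K$ and $T_1$ so that $T_1$ lifts $K$ to $K'+r'$.

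Assume that $(L_1,L_2)$ has a $K$-witness. By Lemma 7, applied to $T_1$ and then to $\eta$, the pair $(L_1',L_2')$ has a $K'$-witness. So it has witnesses of every depth.

**Pushing the hidden events away.** Fix $N$, and put $N_1=N+\tau$. The $X$-corridors of length $n'$ in $H'$ form a corridor system. Apply Lemma 11 to it with $R=N+2\tau+3$ and target depth $N_1+N$, obtaining a map $T_2$. By Lemma 7, the pair $(T_2(L_1'),T_2(L_2'))$ has an $(N_1+N)$-witness.

Let $t'\in L'_i$ and $t^*=T_2(t')$. Then $t^*$ satisfies $(\Pi)$, and $\pi(t^*)\in L_i$. Let $\delta^*$ be the $H$-distance to $X$ in $t^*$. We claim that
$$\delta^*(z)>N+2\tau\quad\text{for every newly hidden event }z\text{ of }t^*.\tag{1}$$

In $t'$, the distances to $X$ in $H$ and in $H'$ agree up to the value $3n'+1$. Every event in the hull of a corridor is equal or adjacent to an event of its defining path. So the replaced factors contain no newly hidden event and no event of $X$. The same holds for their replacements, which have the same letters.

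Suppose that an $H$-path joins some $x\in X$ to $z$ in $t^*$. New events attach only where old events of the same corridor did, so $x$ and $z$ are also connected in the graph $H$ of $t'$. By symmetry, assume $x<z$.

In $t'$, let $y_0,y_1,\dots$ be a shortest $H$-path to $z$ from the set of events of $X$ below $z$. Its length is at least $3n'+2$. For $j\le3n'$ we have $y_j<z$, by Lemma 1(a). Every other event of $X$ is above $z$. A path from such an event to $y_j$ passes through $z$ or a neighbour of $z$ before reaching $y_j$, so its length is at least $3n'+2$. Hence $\delta(y_j)=j$ for $j\le 3n'$, and this path defines a corridor $W$.

By Lemma 1(a), $W$ lies above $x$ and below $z$, and so does $W^*$ in $t^*$. The given path from $x$ to $z$ therefore meets or is adjacent to each of the at least $5R$ layers of $W^*$. By (P1), a visible event accounts for at most three layers. A newly hidden event accounts for none. So the path has at least $R$ events, which proves (1).

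**Forgetting.** It remains to show that $\pi$ lifts $N_1+N$ to $N$ on $T_2(L'_1\cup L_2')$. Lemma 7 then gives an $N$-witness for $(L_1,L_2)$.

Call types in $t^*$ *new* and types in $\pi(t^*)$ *old*. For $y\in H$, let $E(y)$ be the set of its visible neighbours with base outside $\Gamma$. By Lemma 1(c), $E$ is constant on connected sets of inner events. Together with $(\Pi)$, this gives two facts. The first follows by induction on $j$, and the second by lifting a path of $Q$.

- (F1) If $\delta^*(y)>j$, the old $j$-type of $y$ is determined by $q(y)$ and, when $j\geq 1$, the set of old $(j-1)$-types of $E(y)$.
- (F2) If $\delta^*(y)>j+\tau$, each vertex in the component of $q(y)$ equals $q(y')$ for some $y'$ within $H$-distance $\tau$ of $y$, with $\delta^*(y')>j$ and $E(y')=E(y)$.

Call $y\in H'$ *deep* if $\delta^*(y)>N_1$. By (1) and (F2), every newly hidden event $z$ has a *representative* within distance $\tau$. This is a deep event $y$ such that $E(y)=E(z)$ and $q(y)$ is the chosen vertex in the component of $q(z)$. Also by (1), the new $N_1$-type of an event of $H'$ determines $\min(\delta^*,N_1+1)$.

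We show by induction on $j\le N$ that the new $(N_1+j)$-type of a visible event $x$ of $t^*$ determines its old $j$-type. The case $j=0$ is clear. For $j\geq 1$ there are three cases.

- If $x\in H'$ and $\delta^*(x)\le N$, then $x$ has no newly hidden neighbour, and induction applies directly.
- If $x\in H'$ and $\delta^*(x)>N$, use (F1), with induction for the events of $E(x)$.
- If $x\notin H'$, induction handles its visible neighbours. Each newly hidden neighbour has a representative that is also a neighbour of $x$. Conversely, by (F2), each deep neighbour $y$ provides neighbours of $x$ with every value of $q$ in the component of $q(y)$. By (F1) and induction, their old $(j-1)$-types are determined by the new $(N_1+j-1)$-type of $y$. So the set of old $(j-1)$-types around $x$ is determined.

Thus each visible event of $t^*$ is its own anchor. By (F1) and (F2), a representative is an anchor for a newly hidden event. This completes the induction step. ∎

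We return to an arbitrary dependence alphabet $\Sigma$.

**Theorem 13 (Delay theorem).** *Given a morphism $\varphi$ from $\mathbb M(\Sigma)$ to a finite monoid, one can compute $K$ such that, if $\varphi$ satisfies $(I_N)$ for some $N$, then it satisfies $(I_K)$.*

*Proof.* Fix a connected $\Gamma\subseteq\Sigma$ and distinct elements $\mu_1,\mu_2$ of the monoid. Let $L_i$ be the set of traces over $\Gamma$ with image $\mu_i$. Annotate each event with the set of letters of its neighbours, and declare all letters visible. This gives recognizable languages $\hat L_1,\hat L_2$ of honest traces.

The annotation is local and lifts $j+1$ to $j$. Erasing it is local and lifts $j$ to $j$. Apply Proposition 12 to $(\hat L_1,\hat L_2)$, with $k=0$ and with $\Gamma$ in place of $\Sigma$. Let $K$ exceed all the numbers obtained in this way, over all choices of $\Gamma,\mu_1,\mu_2$.

Suppose that $(e,m_1,f)$ and $(e,m_2,f)$ violate $(I_K)$. Replace $e$ and $f$ by powers with idempotent images. Then $(e,e,m_1,m_2,f,f)$ is a $K$-witness for one of the pairs $(L_1,L_2)$. By Lemma 7 and Proposition 12, this pair has an $N$-witness for every $N$. Since $\mu_1\ne\mu_2$, such a witness violates $(I_N)$. ∎

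**Theorem 14.** *Given a dependence alphabet and a recognizable trace language $L$ over it, it is decidable whether $L$ is definable in $\mathrm{FO}^2[<]$.*

*Proof.* Compute the syntactic morphism of $L$ and the number $K$ of Theorem 13. By Theorems 5 and 13, $L$ is definable if and only if $(I_K)$ holds. This can be checked as explained after Definition 3. ∎

## 7 Conclusion

We have given an effective characterization of two-variable first-order logic over Mazurkiewicz traces with the causal order, for all dependence alphabets. It combines an identity in the style of **DA** with a computable bound on the depth at which concurrency needs to be inspected.

The bound passes through iterated power monoids at each stage, and we have not tried to optimize it. We leave open the complexity of the problem, its extension to infinite traces, and the corresponding separation problem.
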